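# The exact trade-off between mixing and tails in invariance principles for U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary β-mixing rate and an arbitrary tail bound on the kernel, we give a necessary and sufficient condition for every U-statistic obeying these bounds to be asymptotically equivalent to its linear part. The result covers all orders, Hilbert-valued kernels, the uniform norm, and all Hölder norms of exponent $a<1/2$. In particular, the condition $\sum k\beta(k)<\infty$ in Giraudo's recent limit theorems can be replaced by $\beta(k)=O(1/k)$ in $C[0,1]$, and by $\beta(k)=O(k^{-1/(1+2a)})$ in Hölder spaces. Both rates are optimal.

## 1. Introduction and results

### 1.1 Setting

Let $(X_i)_{i\in\mathbb Z}$ be strictly stationary, with values in a measurable space $\mathcal X$ and marginal law $\mu$. Let $\beta(k)$ be the total variation distance (supremum over events) between the law of $((X_i)_{i\le0},(X_i)_{i\ge k})$ and the product of its two marginals.

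Fix $m\ge2$ and a symmetric measurable kernel $h:\mathcal X^m\to\mathbb H$, where $(\mathbb H,|\cdot|)$ is a real separable Hilbert space. Multi-indices $\mathbf i$ are always strictly increasing. Put
$$U_k=\sum_{1\le i_1<\dots<i_m\le k}h(X_{\mathbf i}),\qquad \pi_ch(x_1,\dots,x_c)=(\delta_{x_1}-\mu)\cdots(\delta_{x_c}-\mu)\mu^{\otimes(m-c)}h .$$
Write $\theta=\pi_0h$, $h_1=\pi_1h$ and $S_k=\sum_{i=1}^kh_1(X_i)$, and let $U_k^{(c)}$ be the U-statistic with kernel $\pi_ch$. Hoeffding's decomposition is
$$U_k=\binom km\theta+\binom{k-1}{m-1}S_k+R_k,\qquad R_k=\sum_{c=2}^m\binom{k-c}{m-c}U_k^{(c)}. \tag{1}$$

Fix $a\in[0,1/2)$. Let $\mathcal C^a$ be the separable Hölder space of functions $x:[0,1]\to\mathbb H$ with
$$\omega_a(x,\delta):=\sup_{0<t-s\le\delta}\frac{|x(t)-x(s)|}{(t-s)^a}\to0\quad(\delta\to0),$$
normed by $|x(0)|+\omega_a(x,1)$. Thus $\mathcal C^0=C([0,1],\mathbb H)$. For a sequence $(x_k)_{0\le k\le n}$, let $\mathrm{pl}_n(x)$ be the polygonal line through the points $(k/n,x_k)$. By convexity its Hölder seminorm is attained at vertices, so it equals
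$$[x]_{n,a}=\max_{0\le k<l\le n}\Big(\frac n{l-k}\Big)^a|x_l-x_k| .$$

The invariance principle for $U$ follows from two statements:

- $(\mathrm L_a)$: $n^{-1/2}\mathrm{pl}_n(S)$ converges in law in $\mathcal C^a$ to a Brownian motion $\mathbb B$, possibly degenerate.
- $(\mathrm N_a)$: $n^{1/2-m}[R]_{n,a}\to0$ in probability.

The first concerns ordinary partial sums. Sufficient conditions are given in [DMR, DM] for $a=0$ and in [G17] for $a>0$. This paper determines when the second holds.

### 1.2 Previous results

For i.i.d. data, a moment of order $4/3$ suffices for $(\mathrm N_0)$; see [N] and the references there. For $a>0$, Giraudo [G24b] proved the i.i.d. invariance principle under $t^{p(a)}\mathbb P(|h|>t)\to0$, where $p(a)=(1/2-a)^{-1}$.

For β-mixing data and kernels with moments of order $p>2$, limit theorems are due to Yoshihara [Y], Denker and Keller [DK], and Arcones [A]. When $\beta(k)=O(k^{-\gamma})$, Yoshihara's covariance method makes the remainder negligible for $\gamma>p/(p-2)$; see [DW, Theorem 1] for $m=2$. Giraudo [G24a] treated Hilbert-valued kernels of order two under $k^2\beta(k)\to0$.

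The most recent results are those of Giraudo [G26], for real kernels of any order. They assume $\sum k\beta(k)<\infty$ and conditions ensuring $(\mathrm L_a)$, and give:

- the central limit theorem, if the $h(X_{\mathbf i})^2$ are uniformly integrable (Theorem 2.1);
- the invariance principle in $C[0,1]$, under a uniform $L^2(\log L)^s$ bound with $s>1/2$ (Theorem 3.1);
- the Hölderian invariance principle, if $t^{p(a)}\sup_{\mathbf i}\mathbb P(|h(X_{\mathbf i})|>t)\to0$ (Theorem 4.1).

It is noted in [G26] that neither its method nor that of [G24a] appears to cover vector-valued kernels of higher order.

### 1.3 New results

A *rate* is a nonincreasing sequence $b(k)\to0$ with $b(0)=1$. For $0<v<1$ put $b^{-1}(v)=\#\{k\ge0:b(k)>v\}$. Let $H\ge0$ satisfy $0<\mathbb EH<\infty$, and put
$$G(t)=\mathbb P(H>t),\qquad Q(v)=\inf\{t\ge0:G(t)\le v\}.$$
Let $\mathcal K(b,H)$ be the class of pairs $(X,h)$, with $h$ of order $m$, such that
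$$\beta(k)\le b(k)\quad(k\ge1),\qquad \sup_{\mathbf i}\mathbb P(|h(X_{\mathbf i})|>t)\le G(t)\quad(t\ge0).$$
Define
$$u_n=\min_{k\ge1}\max\{k/n,\,b(k)\},\qquad 
\Delta_n=\sqrt n\,u_n^{a}\left(\int_0^{u_n^2}Q\Big(z\vee\frac{u_n}n\Big)^{\frac1{1-a}}dz\right)^{1-a}.$$

**Theorem 1.** *Property $(\mathrm N_a)$ holds for every pair in $\mathcal K(b,H)$ if and only if*
$$\Delta_n\to0. \tag{$\mathrm C_a$}$$
*For $a=0$ this condition is equivalent to*
$$\lim_{v\to0}v^3\,b^{-1}(v)\,Q(v^2)^2=0. \tag{2}$$

*If $(\mathrm C_a)$ fails, the class contains a pair with $h$ real and $(h_1(X_i))$ i.i.d., bounded and nonconstant, with the following properties. For every deterministic array $(c_{n,k})$, the sequence $n^{1/2-m}[R-c_{n,\cdot}]_{n,a}$ does not tend to $0$ in probability, and $n^{1/2-m}\mathrm{pl}_n(U-c_{n,\cdot})$ is not tight in $\mathcal C^a$. If $a=0$, no centering of $\sqrt n\binom nm^{-1}U_n$ converges in law to $N(0,m^2\operatorname{Var}h_1(X_0))$.*

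For $a=0$, condition (2) reads as follows.

| Assumption | Exact condition |
|---|---|
| $b(k)=0$ for large $k$ | $t^{4/3}G(t)\to0$ |
| $b(k)\asymp e^{-ck}$ | $t^{4/3}(\log t)^{2/3}G(t)\to0$ |
| $b(k)\asymp k^{-\gamma}$, $\gamma>1/3$ | $t^{4\gamma/(3\gamma-1)}G(t)\to0$ |
| $H$ bounded | $b(k)=o(k^{-1/3})$ |

For i.i.d. data, $u_n=1/n$ and $(\mathrm C_a)$ becomes $t^{4/(3-2a)}G(t)\to0$. This exponent is less than $2$, whereas $p(a)\to\infty$ as $a\to1/2$. So the tail condition of [G24b] is needed only for $h_1$.

Centering at $\mathbb EU_k$ instead of $\binom km\theta$ requires one more condition.

**Theorem 2.** *We have $n^{1/2-m}[R-\mathbb ER]_{n,a}\to0$ in probability for every pair in $\mathcal K(b,H)$ if and only if $(\mathrm C_a)$ holds and*
$$\sqrt k\int_0^{b(k)}Q(z)\,dz\to0. \tag{M}$$

**Corollary 3.** *Let $(X,h)\in\mathcal K(b,H)$, and assume $(\mathrm L_a)$ and $(\mathrm C_a)$. Then*
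$$\sqrt n\binom nm^{-1}\mathrm{pl}_n\Big(U_k-\binom km\theta\Big)\Longrightarrow\big(m\,t^{m-1}\mathbb B_t\big)_{0\le t\le1}\quad\text{in }\mathcal C^a. \tag{3}$$
*Under (M), $\binom km\theta$ may be replaced by $\mathbb EU_k$.*

*In particular, suppose $\beta(k)=O(k^{-\gamma})$ and $t^p\sup_{\mathbf i}\mathbb P(|h(X_{\mathbf i})|>t)\to0$, with $\gamma>0$ and $p>1$. Then $(\mathrm C_a)$ holds if*
$$\gamma\,(3-2a-4/p)\ge\max\{1,\ 2a-1+2/p\}, \tag{4}$$
*with strict inequality when $p=1/(1-a)$. Condition (M) holds if $\gamma(1-1/p)\ge1/2$.*

The next statement strengthens all three theorems of [G26].

**Corollary 4.** *Let $0\le a<1/2$. Assume $(\mathrm L_a)$,*
$$t^{p(a)}\sup_{\mathbf i}\mathbb P(|h(X_{\mathbf i})|>t)\to0,\qquad\text{and}\qquad\beta(k)=O\big(k^{-1/(1+2a)}\big).$$
*Then (3) holds with either centering. The statement becomes false if the mixing assumption is replaced by $\beta\le b$, for any rate $b$ that is not $O(k^{-1/(1+2a)})$.*

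As in [G24a], one can also weaken the assumption on dependent tuples.

**Proposition 5.** *Suppose that $\beta\le b$, $kb(k)\to0$, and (2) holds. If $\sup_{\mathbf i}\mathbb E|h(X_{\mathbf i})|<\infty$ and $\mu^{\otimes m}(|h|>t)\le G(t)$ for all $t$, then $(\mathrm N_0)$ holds.*

Theorem 1.1 in the arXiv version of [G24a] is stated with only a first moment assumption on $h$, apart from its condition on $h_1$. The first line of the table shows that an additional tail condition is needed, even for i.i.d. data.

**Method.** We use the classical comparison with independent blocks (see [E], and [AY, G24a] for U-statistics), the Delyon–Viennet variance inequality [V], and Yoshihara's decoupling of an extreme index [Y]. The quantile formulation and the use of long runs in counterexamples are in the spirit of [DMR]. The main new ingredient is the maximal inequality of Section 3, which has no logarithmic loss. A colouring with $m+1$ colours lets us apply it without discarding any separating blocks.

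## 2. Preliminaries

### 2.1 The criterion

Write $u=u_n$, $q=\lfloor nu\rfloor$, $z_n=u_n/n$ and $r=1/(1-a)\in[1,2)$. The definition of $u_n$ gives $u_n\downarrow0$, $u_{2n}\ge u_n/2$, $u_n\ge1/n$, and
$$nu/2\le q\le nu,\qquad b(q)\le u,\qquad b(d)\ge u\ \text{ for }0\le d<nu. \tag{5}$$
For an integer $L\ge1$ put
$$T=Q(u^2),\qquad\Psi(v)=\int_0^v(Q\wedge T)^2,\qquad V=\frac1{n^2}\sum_{0\le d,d'<L}\Psi\big(b(d)b(d')\big).$$

**Lemma 6.** *Condition $(\mathrm C_a)$ implies:*

1. *$e(v):=v^{3-2a}b^{-1}(v)Q(v^2)^2\to0$ as $v\to0$;*
2. *$n^{1/2+a}\int_0^{z_n}Q\to0$;*
3. *$nu^{-2a}V\to0$, provided $L\le\Lambda nu$ with $\Lambda$ fixed.*

*For $a=0$, statement 1 conversely implies $(\mathrm C_0)$.*

*Proof.* Since $Q$ is nonincreasing and $z_n\le u^2$,
$$\sqrt n\,u^{2-a}Q(u^2)\le\Delta_n,\qquad n^{1/2+a}z_nQ(z_n)\le\Delta_n. \tag{6}$$

1. Let $k=b^{-1}(v)\ge1$ and $n=\lceil k/v\rceil$. Then $v/2\le k/n\le v$, $b(k)\le v$, and $b(k')>v$ for $k'<k$. Hence $v/2\le u_n\le v$, and (6) gives $e(v)\le16\Delta_n^2$.

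2. Since $z_{2n}\ge z_n/4$, (6) gives
$$\int_0^{z_n}Q\le\sum_{j\ge0}z_{2^jn}Q(z_{2^{j+1}n})\le4\sum_{j\ge1}(2^jn)^{-1/2-a}\Delta_{2^jn}=o(n^{-1/2-a}).$$

3. If $b(d)b(d')>z$, one of the factors exceeds $\sqrt z$. So at most $\min\{L^2,2Lb^{-1}(\sqrt z)\}$ pairs in the sum defining $V$ have this property. Integrate in $z$, splitting at $u^2$ and substituting $z=v^2$ above that point:
$$nu^{-2a}V\le\Lambda^2\Delta_n^2+4\Lambda u^{1-2a}\int_u^1e(v)v^{2a-2}dv.$$
This tends to $0$, because $a<1/2$ and $e$ is bounded with $e(0+)=0$.

Finally let $a=0$. By (5), $b^{-1}(v)\ge nu$ for $v<u$. Hence
$$\Delta_n\le\sqrt n\int_0^u2vQ(v^2)\,dv\le4\sup_{v<u}\sqrt{e(v)}.\qquad\square$$

### 2.2 Moment and covariance bounds

Call a random vector *admissible* if it is a concatenation of independent groups, each distributed as some $(X_{j_1},\dots,X_{j_k})$ with $j_1<\dots<j_k$.

**Lemma 7.** *Let $f:\mathcal X^m\to\mathbb H$ be symmetric. Suppose every $|f(X_{\mathbf i})|$ is stochastically dominated by an integrable $\tilde H$, with quantile function $\tilde Q$. Let $\xi\in\mathcal X^c$ be admissible, let $s\ge1$, and let $w$ be any $[0,1]$-valued random variable with $\mathbb Ew\le v\le1$. Then*
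$$\mathbb E\big[w\,|\pi_cf(\xi)|^s\big]\le2^{ms}\int_0^v\tilde Q^s .$$

*Proof.* Shifting the groups far apart shows that the law of an admissible $m$-vector is a total variation limit of laws of vectors $X_{\mathbf i}$. The domination therefore extends to admissible $m$-vectors.

The variable $\pi_cf(\xi)$ is a signed sum of $2^c$ conditional expectations of $f$ evaluated at such vectors. In particular, it is defined almost surely. Jensen's inequality gives $\mathbb E\varphi(|\pi_cf(\xi)|)\le\mathbb E\varphi(2^m\tilde H)$ for convex nondecreasing $\varphi$. For $v>0$, conclude from $wy\le wt+(y-t)_+$ with $y=|\pi_cf(\xi)|^s$ and $t=(2^m\tilde Q(v))^s$. The case $v=0$ is trivial. $\square$

If two laws $P,P'$ are at total variation distance at most $v$, the Jordan decomposition gives
$$P-P'=wP-w'P',\qquad0\le w,w'\le1,\qquad\textstyle\int w\,dP=\int w'dP'\le v. \tag{7}$$
For $c\ge2$, replacing $X_{i_1}$ by an independent copy makes the mean of $\pi_cf(X_{\mathbf i})$ zero. So (7) and Lemma 7 give
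$$|\mathbb E\,\pi_cf(X_{\mathbf i})|\le2^{m+1}\int_0^{b(i_2-i_1)}\tilde Q. \tag{8}$$

**Lemma 8** (Delyon–Viennet). *There are functions $w_d:\mathcal X\to[0,1]$ with $\int w_d\,d\mu\le b(d)$ such that the following holds with $W_\ell=\sum_{0\le d<\ell}w_d$. For every bounded measurable $f:\mathcal X\to\mathbb H$ and every subset $A$ of an interval of $\ell$ integers,*
$$\mathbb E\Big|\sum_{i\in A}(f(X_i)-\mu f)\Big|^2\le4|A|\int W_\ell|f|^2d\mu .$$

*Proof.* Take $w_0=1$. For $d\ge1$ let $\nu=\mathcal L(X_0,X_d)-\mu\otimes\mu$. The sum of the two marginals of $|\nu|$ is at most $4\mu$ and has mass at most $4b(d)$. Write it as $4w_d\mu$. The covariance at lag $d$ equals $\int\langle f(x),f(y)\rangle d\nu$, which is at most $2\int w_d|f|^2d\mu$ in absolute value. Now sum over pairs. $\square$

## 3. A maximal inequality for independent cells

Let $(X,h)\in\mathcal K(b,H)$, and let $q\le L\le\min\{n,\Lambda nu\}$. In this section, constants $C$ depend only on $m$, $a$ and $\Lambda$.

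Partition $\mathbb Z$ into intervals of length $L$. Their nonempty traces on $[1,n]$ are called *cells*; there are at most $3n/L$ of them. Let $\xi_1,\dots,\xi_n$ be such that the vectors $(\xi_i)_{i\in B}$, for $B$ a cell, are independent and distributed as $(X_i)_{i\in B}$. Every $\xi_{\mathbf i}$ is then admissible.

Fix $2\le c\le m$ and sets $A_1,\dots,A_c\subset[1,n]$. For a kernel $g$ of order $c$ and a sequence $y=(y_j)_{1\le j\le n}$, put
$$Y_j(g)=n^{1-c}\sum_{\substack{i_1<\dots<i_c=j\\ i_1\in A_1,\dots,i_c\in A_c}}g(\xi_{\mathbf i}),\qquad\|y\|_*=\max_I\Big(\frac n{|I|}\Big)^a\Big|\frac1n\sum_{j\in I}y_j\Big|,$$
where $I$ ranges over the integer intervals in $[1,n]$.

**Proposition 9.**
$$\mathbb E\|Y(\pi_ch)\|_*\le C\Big(u^{-a}\sqrt V+n^{-1/2}\Delta_n+n^a\int_0^{z_n}Q\Big).$$

*Proof.* By the triangle inequality and Hölder's inequality,
$$\|y\|_*\le n^{a-1}\sum_j|y_j|,\qquad\|y\|_*\le\Big(\frac1n\sum_j|y_j|^r\Big)^{1/r}\le\Big(\frac1n\sum_j|y_j|^2\Big)^{1/2}. \tag{9}$$
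Let $\rho_t$ be the radial projection of $\mathbb H$ onto the closed ball of radius $t$. With $T'=Q(z_n)\ge T$, write
$$h=\rho_T(h)+\big(\rho_{T'}(h)-\rho_T(h)\big)+\big(h-\rho_{T'}(h)\big).$$
The norms of these three kernels are dominated by $H\wedge T$, $(H\wedge T'-T)_+$ and $(H-T')_+$ respectively. We treat their images under $\pi_c$ separately.

### Step 1. Large values

Let $g=\pi_c(h-\rho_{T'}(h))$. The first bound in (9) and Lemma 7 give
$$\mathbb E\|Y(g)\|_*\le Cn^a\,\mathbb E(H-T')_+\le Cn^a\int_0^{z_n}Q.$$

### Step 2. Intermediate values

Let $g=\pi_c(\rho_{T'}(h)-\rho_T(h))$. By Lemma 7, $\|g(\xi_{\mathbf i})\|_r\le CD$, where
$$D^r=\int_0^{u^2}Q(z\vee z_n)^r\,dz.$$
Fix $j$. At most $n^{c-2}L$ tuples in $Y_j$ have $i_1$ and $i_2$ in the same cell. They contribute at most $CuD$ to $\|Y_j\|_r$.

For the other tuples, fix $i_2,\dots,i_c$ and condition on the corresponding variables. The sums over $i_1$ in the different earlier cells are then independent and centered. For independent centered Hilbert-valued variables $\zeta_B$, symmetrization gives $\mathbb E|\sum\zeta_B|^r\le2^r\sum\mathbb E|\zeta_B|^r$. Hence
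$$\Big\|\frac1n\sum_{i_1}g(\xi_{\mathbf i})\Big\|_r\le C(n/L)^{1/r}(L/n)D\le Cu^aD.$$
Thus $\|Y_j\|_r\le Cu^aD=Cn^{-1/2}\Delta_n$. By (9), the same bound holds for $\mathbb E\|Y(g)\|_*$.

### Step 3. Bounded values: preparation

From now on $g=\pi_c\rho_T(h)$. This kernel is bounded by $2^mT$ and has $\mu$-integral zero in each variable. We must show that
$$\mathbb E\|Y(g)\|_*\le Cu^{-a}\sqrt V. \tag{10}$$
We may assume $T>0$. Concavity gives $\Psi(vv')\ge v\Psi(v')$ for $v,v'\in[0,1]$. Restrict one or both indices in $V$ to $[0,q)$ and use (5). This gives
$$u^2T\le2\sqrt V,\qquad\frac{u^2}n\sum_{d<L}\Psi(b(d))\le\frac un\sum_{d<L}\Psi(ub(d))\le2V. \tag{11}$$
Put $\tau=\sqrt V/u$, so that $uT\le2\tau$.

Let $\|y\|_{\rm loc}$ be the maximum in $\|y\|_*$ restricted to intervals contained in one cell. List the cells in order as $B_1,B_2,\dots$, and put $M_B=n^{-1}\sum_{j\in B}y_j$. Any interval consists of consecutive cells of full length $L$ and at most two further pieces, each inside a cell. Therefore
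$$\|y\|_*\le2\|y\|_{\rm loc}+Cu^{-a}\max_k|M_{B_1}+\dots+M_{B_k}|. \tag{12}$$
Steps 4–6 split the tuples into classes and prove (10) for the contribution $y$ of each class.

### Step 4. Tuples whose last index is alone in its cell

For $j\in B$ the contribution has the form $y_j=\mathbf 1_{A_c}(j)F_B(\xi_j)$. The random function $F_B$ depends only on earlier cells, and $\mu F_B=0$. We claim that $F=F_B$ satisfies, for all $t>0$ and $1\le\ell\le L$,
$$\mathbb E\int W_L|F|^2d\mu\le CnV, \tag{13}$$
$$\mathbb E\int W_\ell\,(|F|-t)_+^2\,d\mu\le C\Big(\frac{nV\tau^2}{t^2}+\frac{\ell V}u\Big). \tag{14}$$

Separate the tuples according to whether $i_{c-1}$ shares its cell with $i_{c-2}$. There are at most $n^{c-2}L$ choices of $(i_1,\dots,i_{c-1})$ for which it does, and none if $c=2$. So $F_B$ is a linear combination, with deterministic nonnegative coefficients of sum at most $1+\Lambda$, of functions of two forms:

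- (α) $F(x)=u\,g(\xi_{i_1},\dots,\xi_{i_{c-1}},x)$;
- (β) $F(x)=n^{-1}\sum_{i\in A}g(Z,\xi_i,x)$, where $Z=(\xi_{i_1},\dots,\xi_{i_{c-2}})$ and $A\subset[1,n]$ lies in cells later than those of $Z$. When $c=2$, $Z$ is empty.

By convexity it suffices to prove (13) and (14) for these two forms. We use the elementary bound $(|F|-t)_+^2\le|F|^4/t^2$.

For (α), Lemma 7 bounds the left side of (13) by $Cu^2\sum_{d<L}\Psi(b(d))$, which is at most $CnV$ by (11). Since $|F|\le C\tau$, (14) follows from (13).

For (β), Lemma 8 and independence of the cells give
$$\mathbb E\big[|F(x)|^2\mid Z=z\big]\le\sigma^2(z,x):=\frac4n\int W_L(x')|g(z,x',x)|^2\mu(dx').$$
Let $P=\mathcal L(Z)\otimes\mu$. Suppose $0\le w(z,x)\le1$ and $\int w\,dP\le v\le 1$. The weight $w(z,x)w_d(x')$ then has mean at most $vb(d)$, so Lemma 7 gives
$$\int w\sigma^2dP\le\frac Cn\sum_{d<L}\Psi(vb(d)). \tag{15}$$
Taking $w=w_{d'}(x)$ and summing over $d'<L$ yields
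$$\int W_L(x)\sigma^2\,dP\le CnV. \tag{16}$$
This proves (13).

For $v=u$, (11) bounds the right side of (15) by $C_0V/u=C_0u\tau^2$, for some constant $C_0$. Let $\mathcal E=\{\sigma^2>C_0\tau^2\}$. If $P(\mathcal E)>u$, the weight $w=u\mathbf 1_{\mathcal E}/P(\mathcal E)$ contradicts this bound. Hence $P(\mathcal E)\le u$, and (15) gives
$$\int_{\mathcal E}\sigma^2dP\le C_0V/u. \tag{17}$$

Given $Z=z$, $F(x)$ is a sum of independent centered cell sums, each bounded by $2^mTL/n\le C\tau$. Expanding the fourth moment gives, for $(z,x)\notin\mathcal E$,
$$\mathbb E\big[|F(x)|^4\mid Z=z\big]\le3\sigma^4+C\tau^2\sigma^2\le C\tau^2\sigma^2.$$
Together with (16), this bounds the contribution of $\mathcal E^c$ to (14) by $CnV\tau^2/t^2$. On $\mathcal E$, use $W_\ell\le\ell$ and (17). This proves (14).

*Whole cells.* The $M_B$ are martingale differences. Lemma 8 and (13) give $\mathbb E|M_B|^2\le C|B|V/n$. By Doob's inequality, the maximum in (12) has mean at most $C\sqrt V$.

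*Intervals inside a cell.* In each cell take the dyadic grid starting at its left endpoint. For $\ell\le L$ a power of two, let $\mathcal D_\ell$ be the family of grid intervals of length $\ell$ contained in their cell. Then $|\mathcal D_\ell|\le n/\ell$.

Put $F'=\rho_t(F_B)$ and $F''=F_B-F'$. Then $|F''|=(|F_B|-t)_+$ and
$$F_B=(F'-\mu F')+(F''-\mu F''),\qquad|F'-\mu F'|\le2t .$$
Apply Lemma 8 to $F''$ conditionally on the earlier cells, and then use (14). With $\lambda=\ell/(nu)$,
$$\begin{aligned}\mathbb E\max_{I\in\mathcal D_\ell}\Big|\frac1n\sum_{j\in I}y_j\Big|&\le\frac{2\ell t}n+\frac Cn\Big[\frac n\ell\cdot\ell\Big(\frac{nV\tau^2}{t^2}+\frac{\ell V}u\Big)\Big]^{1/2}\\&\le C\sqrt V\Big(\frac{\lambda t}\tau+\frac\tau t+\sqrt\lambda\Big).\end{aligned}$$
For $t=\tau/\sqrt\lambda$ this is at most $C\sqrt{V\lambda}$.

An interval inside a cell is a disjoint union of grid intervals, with at most two of each length. Since $a<1/2$,
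$$\mathbb E\|y\|_{\rm loc}\le Cu^{-a}\sqrt V\sum_{\ell=2^k\le L}\Big(\frac\ell{nu}\Big)^{1/2-a}\le Cu^{-a}\sqrt V.$$
By (12), this class satisfies (10).

### Step 5. The last two indices share a cell, and $c\ge3$

Fix $j$. At most $n^{c-3}L^2$ of these tuples also have $i_1$ and $i_2$ in one cell. They contribute at most $Cu^2T\le C\sqrt V$ to $|y_j|$.

For the others, fix $i_2,\dots,i_{c-1}$, in at most $n^{c-3}L$ ways. The index $i_1$ then ranges over earlier cells. Lemmas 7 and 8, with (11), give
$$\mathbb E\Big|\frac1n\sum_{i_1}g(\xi_{\mathbf i})\Big|^2\le\frac Cn\sum_{d<L}\Psi(b(d))\le\frac{CV}{u^2}.$$
These tuples thus contribute at most $n^{2-c}\cdot n^{c-3}L\cdot C\sqrt V/u\le C\sqrt V$ to $\|y_j\|_2$. By (9), $\mathbb E\|y\|_*\le C\sqrt V$.

### Step 6. The two indices share a cell, and $c=2$

Here $|y_j|\le CuT$, so $\|y\|_{\rm loc}\le Cu^{2-a}T\le Cu^{-a}\sqrt V$.

The $M_B$ are independent. By (8) and Cauchy–Schwarz,
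$$\sum_B|\mathbb EM_B|\le\frac Cn\sum_{d<L}\sqrt{b(d)\Psi(b(d))}\le C\sqrt V.$$
For the last inequality, square the sum and note that both $b(d)\Psi(b(d'))$ and $b(d')\Psi(b(d))$ are at most $\Psi(b(d)b(d'))$.

Next take $i<j$ and $i'<j'$ in one cell. Let $d$ be the gap between the two largest of these four indices, counted with multiplicity. Then
$$|\mathbb E\langle g(\xi_i,\xi_j),g(\xi_{i'},\xi_{j'})\rangle|\le C\Psi(b(d)).$$
For $d=0$ this follows from Cauchy–Schwarz and Lemma 7. For $d\ge1$, replace the variable with the largest index by an independent copy. This makes the expectation zero and changes the law by at most $b(d)$. Both pairs are admissible under both laws, so the bound follows from (7), Lemma 7 and $2|\langle x,x'\rangle|\le|x|^2+|x'|^2$.

For each $d$ there are at most $CL^3$ such quadruples in a cell. By (11),
$$\sum_B\mathbb E|M_B|^2\le C\,\frac nL\cdot\frac{L^3}{n^4}\sum_{d<L}\Psi(b(d))\le CV.$$
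Doob's inequality for the centered sums, together with (12), gives (10) for this last class. $\square$

## 4. Sufficiency

**Proof of sufficiency in Theorem 1.** For $0\le k\le n$, the polynomial $\binom{k-c}{m-c}$ is $O(n^{m-c})$, and its successive differences are $O(n^{m-c-1})$. Also $\max_{k\le n}|U_k^{(c)}|\le[U^{(c)}]_{n,a}$. Hence (1) gives
$$n^{1/2-m}[R]_{n,a}\le C\sum_{c=2}^mn^{1/2-c}[U^{(c)}]_{n,a}. \tag{18}$$

Fix $c$ and an integer $K\ge1$. Cut $\mathbb Z$ into blocks of length $Kq$, and colour the blocks periodically with $m+1$ colours. Split $U^{(c)}$ according to the colours of $i_1,\dots,i_c$. This bounds $n^{-c}[U^{(c)}]_{n,a}$ by a sum of $(m+1)^c$ terms $\|Y(\pi_ch)\|_*$. Here $Y$ is computed from $X$ instead of $\xi$, and each $A_s$ is a colour class.

In each term, some colour is unused. Choose intervals of length $L=(m+1)Kq$ that end with a block of this colour, and let them define the cells. For large $n$, the assumptions of Section 3 hold with $\Lambda=(m+1)K$.

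Indices used in different cells are more than $Kq$ apart. Apply the definition of $\beta$ once per cell. The joint law of the variables used differs from that of the corresponding $\xi_i$, in total variation, by at most
$$\frac{3n}L\,\beta(Kq)\le\frac{3nu}{(m+1)Kq}\le\frac2K.$$
For the $\xi_i$, Proposition 9 and Lemma 6 give $\sqrt n\,\mathbb E\|Y(\pi_ch)\|_*\to0$. Consequently, for every $\epsilon>0$,
$$\limsup_n\mathbb P\big(n^{1/2-c}[U^{(c)}]_{n,a}>\epsilon\big)\le2(m+1)^c/K.$$
Letting $K\to\infty$ proves $(\mathrm N_a)$. The equivalence of $(\mathrm C_0)$ and (2) is part of Lemma 6. $\square$

**Proof of sufficiency in Theorem 2.** By (8) and (M), uniformly in $j\le n$,
$$\big|\mathbb E(U_j^{(c)}-U_{j-1}^{(c)})\big|\le Cn^{c-2}\sum_{d=1}^n\int_0^{b(d)}Q=o(n^{c-3/2}).$$
So $[\mathbb EU^{(c)}]_{n,a}=o(n^{c-1/2})$. The argument for (18) gives $[\mathbb ER]_{n,a}=o(n^{m-1/2})$. Combine this with Theorem 1. $\square$

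**Proof of Proposition 5.** Since $kb(k)\to0$, we have $u_n=o(n^{-1/2})$. The uniform $L^1$ bound on $h$ passes to admissible vectors, by truncation and convergence in total variation. It therefore passes to $\pi_ch(\xi_{\mathbf i})$.

At most $cn^{c-1}L$ tuples have two indices in one cell. For $a=0$ they contribute $O(u)=o(n^{-1/2})$ to $\mathbb E\|Y(\pi_ch)\|_*$.

The remaining tuples have all their indices in distinct cells. Steps 1–4 apply to them, with only form (β) occurring, and use the tail bound only under $\mu^{\otimes m}$. Conclude by the same colouring argument. $\square$

## 5. Necessity

### 5.1 Processes made of runs

Let $(\mathcal M,\lambda)$ be a standard Borel measure space of *marks*, with a length function $\ell:\mathcal M\to\{1,2,\dots\}$ such that $\int\ell\,d\lambda<\infty$. Take a Poisson process on $\mathbb Z\times\mathcal M$ with intensity (counting measure)$\,\otimes\,\lambda$. A point $(t,z)$ is a *run* covering the sites $t,\dots,t+\ell(z)-1$. Let $N_i$ be the finite configuration of marks of the runs covering $i$. It is a Poisson process with intensity $\ell\,d\lambda$.

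Put $\kappa=1/(8m^2)$, and choose $t_0>0$ with $G(t_0)>0$. Independently of the runs, take i.i.d. symmetric variables $\varepsilon_i\in\{0,\pm t_0\}$ with $\mathbb P(\varepsilon_i\ne0)=\kappa G(t_0)$. The sequence $X_i=(\varepsilon_i,N_i)$ is strictly stationary.

Deleting all runs that start at times $\le0$ makes $(X_i)_{i\ge k}$ independent of the original past. This deletion changes $(X_i)_{i\ge k}$ only if one of these runs covers $k$. Hence
$$\beta(k)\le2\int_{\{\ell>k\}}\ell\,d\lambda. \tag{19}$$

We shall construct real functions $f$ of two configurations such that:

- $\mathbb P(|f(N_i,N_{i'})|>t)\le\kappa G(t)$ for all $i\ne i'$ and $t\ge0$;
- under the product law, $f$ is integrable and has conditional mean zero given either variable.

Given such an $f$, define, for $x_s=(e_s,\nu_s)$,
$$h(x_1,\dots,x_m)=\frac1{m^2}\Big(\sum_se_s+\sum_{s\ne s'}f(\nu_s,\nu_{s'})\Big).$$
This is an average of $m^2$ terms, each with tail at most $\kappa G$. So $h$ satisfies the tail bound of $\mathcal K(b,H)$. Moreover,
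$$\theta=0,\qquad h_1(X_i)=\frac{\varepsilon_i}{m^2},\qquad R_k=\frac1{m^2}\binom{k-2}{m-2}\sum_{1\le i\ne i'\le k}f(N_i,N_{i'}). \tag{20}$$
One may also take $\varepsilon_i\equiv0$. Then $h_1=0$, and the hypotheses of [G26] on the linear part hold trivially.

### 5.2 Necessity in Theorem 1

Suppose that $\Delta_n^r\ge4\eta>0$ for infinitely many $n$.

**Choice of lengths.** For such an $n$, define on $(0,u^2]$
$$\varphi(z)=\big(un^{a-1/2}Q(z\vee z_n)\big)^r.$$
Since $r-1=ar$, we have $\int_0^{u^2}\varphi=z_n\Delta_n^r\ge4\eta z_n$. Let $J=\{\varphi\ge\eta/q\}$, and put $\ell(z)=\lceil\eta/\varphi(z)\rceil\in[1,q]$ for $z\in J$. Then
$$\ell(z)^{1-a}Q(z\vee z_n)\ge\eta^{1-a}n^{1/2-a}/u\qquad(z\in J). \tag{21}$$

We claim that $\int_Jdz/\ell(z)\ge z_n$. If $\varphi(z_n)\ge\eta$, this holds because $\ell=1$ on $(0,z_n]$. Otherwise $\varphi<\eta$ everywhere, so $1/\ell\ge\varphi/(2\eta)$ on $J$. The claim then follows from
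$$\int_J\varphi\ge4\eta z_n-\eta u^2/q\ge2\eta z_n.$$
Shrink $J$ so that $\int_Jdz/\ell(z)=z_n$.

**The process.** Choose such integers $n_1<n_2<\cdots$. Write $u(j),q(j),z(j),J_j,\ell_j$ for the associated objects, so that $z(j)=u(j)/n_j$. Take the sequence so sparse that $u(j+1)\le z(j)/2$. Then
$$\sum_{j'>j}u(j')\le z(j)\le u(j). \tag{22}$$
At each level $j$ there are two types of marks. Each mark carries an independent uniform sign.

- Type 1 has length $q(j)$ and total intensity $\kappa/n_j$.
- Type 2 also carries a label $z\in J_j$. It has length $\ell_j(z)$ and intensity $\kappa\,dz/(u(j)\ell_j(z))$. Its total intensity is again $\kappa/n_j$.

Each type contributes at most $\kappa u(j)$ to $\int\ell\,d\lambda$. If $q(j)>k$, then $u(j)\le b(k)$ by (5). Thus (19) and (22) give $\beta(k)\le8\kappa b(k)\le b(k)$.

**The kernel.** For a configuration $\nu$, let $\phi_j(\nu)$ be the sign of its level-$j$ mark of type 1 if there is exactly one such mark, and $0$ otherwise. Similarly, if $\nu$ has exactly one level-$j$ mark of type 2, with sign $s'$ and label $z$, let $\psi_j(\nu)=s'Q(z\vee z(j))$. Otherwise let $\psi_j(\nu)=0$.

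Set $f(\nu,\nu')=\phi_j(\nu)\psi_j(\nu')$, where $j$ is the largest level at which this product is nonzero. Set $f=0$ if there is no such level.

The two types are independent, and $Q(z)>t$ if and only if $z<G(t)$. Therefore
$$\mathbb P(|f(N_i,N_{i'})|>t)\le\kappa^2\sum_{j:\,z(j)<G(t)}\min\{u(j)^2,G(t)\}\le2\kappa^2G(t).$$
Indeed, the first term of the sum is at most $G(t)$, and the remaining terms add up to at most $G(t)$ by (22). The same bound holds under the product law.

Reversing all type 1 signs in $\nu$, or all type 2 signs in $\nu'$, changes $f$ to $-f$. So $f$ has both properties required in Section 5.1, and $(X,h)\in\mathcal K(b,H)$.

**A large increment.** Let $n=n_j$. Let $\Omega_j$ be the event that:

- exactly one level-$j$ run of each type starts in $(-n,n]$;
- the type 1 run starts in $[1,n/4]$, and the type 2 run starts in $(n/2,3n/4]$;
- no run of a higher level meets $[1,n]$.

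By (22), the last requirement fails with probability at most $2\kappa nz(j)\to0$. Hence $\mathbb P(\Omega_j)\to e^{-4\kappa}\kappa^2/16>0$.

For large $j$ we have $q(j)\le n/4$. On $\Omega_j$, the two runs then occupy intervals $I_1\subset[1,n/2]$ and $I_2=(k,l]\subset(n/2,n]$. Let $s,s'$ be their signs and $z$ the label of the second run.

For $(i,i')\in I_1\times I_2$ we have $f(N_i,N_{i'})=ss'Q(z\vee z(j))$. No other $f(N_i,N_{i'})$ with $1\le i,i'\le n$ depends on $s$. By (20),
$$R_l-R_k=sD+D',$$
where $D$ and $D'$ do not depend on $s$. By (5) and (21),
$$|D|=\frac1{m^2}\binom{l-2}{m-2}q(j)\,\ell_j(z)\,Q(z\vee z(j))\ge c_0\,n^{m-1/2}\Big(\frac{l-k}n\Big)^a$$
for a constant $c_0>0$ independent of $j$.

Given everything else, $s$ is uniform. So after any deterministic centering, the increment has modulus at least $|D|$ with conditional probability at least $1/2$. The same holds for $U_l-U_k$, since the linear term does not depend on $s$.

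This proves the assertion about $R$. Since $l-k\le n_ju(j)$, it also shows that
$$\liminf_j\ \mathbb P\Big(\omega_a\big(n_j^{1/2-m}\mathrm{pl}_{n_j}(U-c_{n_j,\cdot}),\,u(j)\big)\ge c_0\Big)>0.$$
On compact subsets of $\mathcal C^a$, $\omega_a(\cdot,\delta)\to0$ uniformly as $\delta\to0$. So tightness fails.

Finally let $a=0$. The coefficient of $s$ in $R_n$ has modulus at least $|D|$, so no centering of $n^{1/2-m}R_n$ tends to $0$ in probability. The variable $R_n$ is independent of the linear term, which after normalization converges to $N(0,m^2\operatorname{Var}h_1(X_0))$. If a centering of their normalized sum had this same limit, dividing characteristic functions would show that the centered, normalized remainder tends to $0$. This is a contradiction. $\square$

### 5.3 Necessity in Theorem 2

Section 5.2 allows every deterministic centering, so $(\mathrm C_a)$ is necessary. Suppose now that $(\mathrm C_a)$ holds and (M) fails.

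Take $\mathcal M=(0,1)$, $\ell(z)=b^{-1}(z)$ and $\lambda(dz)=\kappa\,dz/\ell(z)$. We have $\ell(z)>k$ if and only if $z<b(k)$. So (19) gives $\beta(k)\le2\kappa b(k)$.

Let $f(\nu,\nu')=Q(z)$ if both configurations consist of the same single mark $z$, and let $f=0$ otherwise. The tail of $f(N_i,N_{i'})$ is at most $\kappa G$, and $f=0$ almost everywhere under the product law. Thus Section 5.1 applies.

Consider the event that one run covers both $0$ and $d$, and no other run covers either site. It gives
$$\mathbb Ef(N_0,N_d)\ge\kappa e^{-2\kappa}\int_0^1Q(z)\Big(1-\frac d{\ell(z)}\Big)_+dz\ge\frac\kappa4\int_0^{b(2d)}Q .$$
By (20), for large $n$ and some $c_1>0$,
$$n^{1/2-m}\,\mathbb ER_n\ge c_1\sqrt n\int_0^{b(2n)}Q .$$
By monotonicity, (M) also fails along the even integers, so the right side does not tend to $0$. On the other hand, $n^{1/2-m}R_n\to0$ in probability by Theorem 1. Hence $n^{1/2-m}(R_n-\mathbb ER_n)$ does not tend to $0$ in probability. $\square$

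## 6. Proofs of the corollaries

**Proof of Corollary 3.** At time $k/n$, the normalized linear term in (1) equals $m\,p_n(k/n)S_k/\sqrt n$, where
$$p_n(t)=\prod_{s=1}^{m-1}\frac{nt-s}{n-s}\longrightarrow t^{m-1}\quad\text{in }C^1[0,1].$$
Let $\Pi_n$ denote linear interpolation at the points $k/n$. It is a contraction of $\mathcal C^a$, and $\|\Pi_nx-x\|_{\mathcal C^a}\le4\omega_a(x,1/n)$. Hence $x_n\to x$ in $\mathcal C^a$ implies $\Pi_n(p_nx_n)\to t^{m-1}x$. The extended continuous mapping theorem and $(\mathrm L_a)$ give the limit of the linear term. Theorems 1 and 2 show that the remainder is negligible.

For the polynomial case, take $b(k)=\min\{1,Ck^{-\gamma}\}$ and an envelope with $Q(z)=o(z^{-1/p})$. Then $u_n\asymp n^{-\gamma/(1+\gamma)}$, and
$$\Delta_n=\begin{cases}o\big(n^{1/2}u_n^{2-a-2/p}\big),&p>r,\\[2pt] o\big(n^{a-1/2+1/p}u_n^{1-1/p}\big),&p<r.\end{cases}$$
For $p=r$ the two powers coincide, and there is at most an extra factor $(\log n)^{1-a}$. These estimates show that (4) implies $(\mathrm C_a)$. Finally, $\int_0^{b(k)}Q=o(k^{-\gamma(1-1/p)})$, which gives the statement about (M). $\square$

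**Proof of Corollary 4.** For $p=p(a)\ge2>r$ we have $3-2a-4/p=1+2a$ and $1-1/p=(1+2a)/2$. Both conditions of Corollary 3 therefore reduce to $\gamma\ge1/(1+2a)$.

For optimality, suppose that $kb(k)^{1+2a}$ is unbounded. Choose $k_j\to\infty$ such that $v_j=b(k_j)/2$ satisfies $\sum_j(k_jv_j^{1+2a})^{-p/2}<\infty$. Let $H$ have quantile function
$$Q=\sup_j\ (k_jv_j^{3-2a})^{-1/2}\,\mathbf 1_{(0,2v_j^2)}.$$
Then $\mathbb EH^p\le2\sum_j(k_jv_j^{1+2a})^{-p/2}<\infty$, so every pair in $\mathcal K(b,H)$ satisfies the tail assumption.

However, $b^{-1}(v_j)>k_j$, so $e(v_j)\ge1$. By Lemma 6, $(\mathrm C_a)$ fails. Theorem 1 provides a pair in $\mathcal K(b,H)$ for which (3) fails under every centering. Its linear part is i.i.d. and bounded, so it satisfies $(\mathrm L_a)$ by the theorems of Donsker and Lamperti. $\square$
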